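\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\re}{\operatorname{Re}}

\title{The Exact Revenue Frontier of Transaction Fee Mechanisms\\ under Collusion and Fake Bids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

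\begin{abstract}
A transaction fee mechanism that is incentive compatible for users, for miners and for their coalitions cannot in general pay the miners anything. Wu, Shi and Chung escaped this barrier in the MPC-assisted model by assuming that at least $h$ users are honest. Their strictly incentive compatible mechanism earns $\Theta(h)$ if the coalition submits $O(\sqrt{h/\log h})$ bids, and they asked whether this restriction can be removed.

Under the same incentive requirements, we determine the optimal revenue up to $o(h)$ for every value distribution with finite mean, every number of colluders, and every number of fake bids. For infinite blocks and at least two colluders, the optimum is $h$ times the least monopoly revenue over an explicit Hellinger-type neighborhood of the value distribution. It is approached by posting a random price and computing the miners' revenue from a one-dimensional integral. In particular, linear revenue survives unlimited collusion and unlimited fake bids if and only if a user has value zero with probability less than $1/2$. For a single colluder we also find the optimum under a finite block size.
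\end{abstract}

\section{Introduction}

A transaction fee mechanism (TFM) decides which transactions are confirmed in a block, what they pay, and how much of the payment reaches the miners. The rest is burnt. Bidders can create identities at will, and miners can make binding deals with users. Following \cite{Rou21,CS23}, one therefore imposes three requirements:
\begin{itemize}
\item \emph{User incentive compatibility (UIC):} a user gains nothing by misreporting, dropping out, or adding fake bids.
\item \emph{Miner incentive compatibility (MIC):} miners gain nothing by deviating.
\item \emph{Side-contract-proofness (SCP):} miners and up to $c$ users gain nothing by deviating together.
\end{itemize}

\paragraph{Known bounds on miner revenue.}
These requirements force zero miner revenue \cite{CS23}. This remains so in the MPC-assisted model, where a multi-party computation hides the bids and enforces the rules \cite{SCW23}. Wu, Shi and Chung \cite{WSC24} got past this barrier in the \emph{known-$h$ model}, which promises at least $h$ honest users with values $v$ drawn independently from a distribution $\D$. For infinite block size, their LP-based mechanism is ex post UIC, Bayesian MIC and Bayesian SCP. It earns $h\cdot\mathsf{median}(\D)/4$, provided that the coalition submits $d\le\frac18\sqrt{h/(2\log h)}$ bids. They proved an upper bound of $h\,\E[v]$, and left open whether any restriction on $d$ is needed. We know of no published improvement on either bound. This leads to the question:
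\begin{quote}
\emph{Exactly how much can the miners earn, as a function of the value distribution, the number of colluders and the number of fake bids?}
\end{quote}

\subsection{Our Results and Contributions}

Fix a distribution $\D$ on $[0,\infty)$ with finite mean and with $q_0:=\Pr[v=0]<1$. Let $\OPT$ be the supremum of the expected miner revenue over all mechanisms that are ex post UIC, Bayesian MIC and Bayesian SCP, with no additive slack, against $c$ colluding users and $d\ge c$ strategic bids. We allow $c=\infty$ and $d=\infty$.

For a function $f\ge0$ of the value, the monopoly revenue of the measure $f\D$ is
\[
\Rev(f\D):=\sup_{t>0}\; t\cdot\E\big[f(v)\one_{v\ge t}\big].
\]
For $a\in L^2(\D)$, put $\Var_0(a):=\Pr[v>0]\cdot\Var(a\mid v>0)$. For $0\le\gamma\le\delta\le\infty$, let $\A(\gamma,\delta)$ be the set of nonnegative $a\in L^2(\D)$ with
\begin{equation}\label{eq:A}
(\E a)^2-\Var(a)\ge1,\qquad \Var(a)\le\delta/2,\qquad \Var_0(a)\le\gamma/2,
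\end{equation}
and define
\[
r(\gamma,\delta):=\inf_{a\in\A(\gamma,\delta)}\Rev(a^2\D).
\]
The quantity $\E a$ is the Hellinger affinity between $a^2\D$ and $\D$. Thus $r$ is the worst monopoly revenue in a Hellinger-type neighborhood of $\D$.

\begin{theorem}[Optimal revenue for infinite block size]\label{thm:main}
Suppose that the block size is infinite and $2\le c\le d\le\infty$. If $h\to\infty$ with $c/h\to\gamma$ and $d/h\to\delta$, then
\[
\OPT/h\longrightarrow r(\gamma,\delta).
\]
\end{theorem}

The upper bound covers arbitrary randomized mechanisms, and the lower bound comes from posting one random price. A \emph{price lottery} is a random price $T\in(0,\infty]$. Its \emph{payment function} is $p(v)=\E_T[T\one_{T\le v}]$.

\begin{corollary}\label{cor:eval}
The function $r$ has the following properties.
\begin{enumerate}
\item[(a)] $r(\infty,\infty)$ is the supremum of the $\alpha>0$ for which some price lottery satisfies
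\[
\E\Big[\frac{\alpha}{\alpha+p(v)}\Big]\le\frac12,
\]
and is $0$ if there is no such $\alpha$. In particular, $r(\infty,\infty)\ge t\,(2\Pr[v\ge t]-1)$ for every $t>0$.
\item[(b)] $r(0,0)=\Rev(\D)$ and $r(0,\infty)=\frac{(1-2q_0)_+}{1-q_0}\Rev(\D)$.
\item[(c)] If $q_0=0$, then $r(\gamma,\delta)=r(\gamma,\gamma)$, so fake bids do not lower the optimum.
\item[(d)] If $\D$ is supported on $\{0,t\}$ and $q_0>0$, then
$r(\gamma,\delta)=t\inf_{0\le y\le\delta/2}\big(\sqrt{(1-q_0)(1+y)}-\sqrt{q_0y}\big)_+^2$.
\end{enumerate}
\end{corollary}

Parts (a) and (b) answer the question of \cite{WSC24}. If $q_0<1/2$, linear revenue is possible with no bound on $c$ or $d$. If $q_0\ge1/2$, two colluders with unlimited fake bids already force revenue $o(h)$.

As an example, let $\D$ be uniform on $[0,1]$. The mechanism of \cite{WSC24} earns $1/8$ per guaranteed honest user when $d=O(\sqrt{h/\log h})$, and their upper bound is $1/2$. The optimum is $1/4$ for $c=o(h)$ and any $d$. For $c=d=\infty$ it is
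\begin{equation}\label{eq:unif}
\frac1{2L(L+2)}=0.1386\ldots,\qquad\text{where } e^L=L+2,\ L>0 .
\end{equation}

\paragraph{One colluder and finite block size.}
The case $c=1$ behaves differently, and there we can also handle finite blocks. Let $\Rev_\kappa(\D)$ be the supremum of $\E[p(v)]$ over finitely supported price lotteries with $\Pr[T\le v]\le\kappa$. It equals $\Rev(\D)$ for $\kappa\ge1$.

\begin{theorem}[Optimal revenue for one colluder]\label{thm:one}
Let $c=1$, let $1\le d\le\infty$ be arbitrary, and let the block size $k\le\infty$ satisfy $k/h\to\kappa\in(0,\infty]$. Then $\OPT/h\to\Rev_\kappa(\D)$. The limit is the same if ex post UIC is weakened to Bayesian UIC.
\end{theorem}

For finite blocks and $c=1$, the earlier guarantee was $\Theta(\min\{h,k\})\cdot\mathsf{median}(\D)$, again for $d=O(\sqrt{h/\log h})$ \cite{WSC24}.

\paragraph{Necessity of ex post UIC.}
One may hope that Theorem~\ref{thm:main} also extends to Bayesian UIC. It does not.

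\begin{theorem}\label{thm:bayes}
Let $\D$ be uniform on $\{1,3\}$, let $c=d=\infty$, and let the block size be infinite. Then $\OPT/h\to\sqrt{9/8}$, whereas under Bayesian UIC the limit is $3/2$.
\end{theorem}

\subsection{Discussion of Assumptions and Scope}

As in \cite{WSC24}, the designer knows $h$ and $\D$, and only an upper bound $\rho$ on the coalition's share of the miner revenue. Our upper bounds use the fact that smaller shares are possible. They hold for every $\rho>0$, while our mechanisms work for all shares at once.

We determine only the first-order term in $h$. The optimum under Bayesian UIC with $c\ge2$ remains open for general $\D$, although Remark~\ref{rem:bayes} gives an upper bound. We do not treat finite blocks with $c\ge2$, where \cite{WSC24} show that the users' welfare must vanish.

\subsection{Additional Related Work}

\paragraph{Mechanism design.}
Other work on TFM revenue uses different incentive requirements or strategy spaces \cite{CSZZ22,GY22,GTW26,ZPW26}. Fixing the expected revenue against every strategic bid vector is the idea behind the LP of \cite{WSC24}. A related device appears in the collusion-proof mechanisms of Che and Kim \cite{CK06}. Our Lemmas~\ref{lem:flat} and~\ref{lem:zeros} extend arguments of \cite{SCW23,WSC24}, which build on Goldberg and Hartline \cite{GH05}. The correction term in Section~\ref{sec:one} is in the spirit of expected-externality payments \cite{AGV79}. Random prices are a familiar solution to max-min pricing problems \cite{CFK18}.

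\paragraph{Resilient functions.}
A function whose expectation cannot be moved by fixing a few inputs is called resilient \cite{CGH85}. Dachman-Soled et al.\ \cite{DFT15} relate approximate resilience to low-degree polynomials by duality. Testing against the square of a low-degree polynomial is classical in coding theory \cite{MRRW77}. The expression in Corollary~\ref{cor:eval}(d) has the form of the asymptotic smallest Krawtchouk root, which also governs the uncertainty principle on the hypercube \cite{PS19}. Salmon \cite{Sal26} uses complex analysis for a related Krawtchouk concentration problem.

\section{Technical Roadmap}

\paragraph{The obstruction.}
Incentive compatibility makes the expected revenue equal to a constant $R$, whatever the colluders bid. Consequently, the expected revenue is still $R$ after we reweight the bid distribution by $F^2$, for any normalized $F$ of low degree. A low-degree $F$ can approximate a product $\prod_ia(b_i)$ when $a$ satisfies \eqref{eq:A}. Under the reweighted law, Myerson's bound limits the users' total payment to about $h\Rev(a^2\D)$, and this must cover $R$.

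\paragraph{The construction.}
Convex duality turns the infimum defining $r$ into a price lottery and three multipliers. We would like to pay the miners $\min(B,R)$, where $B$ is the expected total payment, but this rule is only approximately resilient. We write a smooth version of it as a Fourier integral of $e^{-2B\zeta}=\prod_ie^{-2p(b_i)\zeta}$. We then replace each exponential by a rational function that has modulus one on the imaginary axis (a Blaschke product). The multipliers tell us how to choose these functions so that averaging over $h$ honest bids cancels every pole in the right half-plane. Cauchy's theorem then gives exact resilience, while the value of the integral changes by only $O(1/h)$.

\paragraph{Fake bids.}
The resulting revenue never exceeds $R+O(1/h)$. A fake bid with a positive expected payment is therefore unprofitable. Only fake bids that cost nothing need to be neutralized exactly. This is why $d$ matters only through the atom at zero.

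\section{Model and Definitions}

We use the ideal-world model of \cite{SCW23,WSC24}. A TFM maps a bid vector of any finite length to a random set of at most $k$ confirmed bids, their payments, and a total miner revenue. All rules are measurable. A confirmed bid pays between zero and its amount, and other bids pay nothing. The revenue lies between zero and the total payment. We write $\mu(\bb)$ for the expected revenue on input $\bb$.

There are $\ell\ge h$ honest users, who bid independent values from $\D$. Strategic users have arbitrary nonnegative values. A strategic party may misreport, drop out and inject fake bids, but it submits at most $d$ bids in total. A user obtains its value only if its real transaction is confirmed, and every confirmed bid must be paid for. We suppress identities: our mechanisms ignore them, and our upper bound proofs apply to each assignment of identities.

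\begin{definition}[Incentive compatibility]
A TFM is \emph{ex post UIC} if, for every vector of at least $h$ other bids, a single truthful bid maximizes a user's expected utility. It is \emph{Bayesian UIC} if this holds after averaging the other bids over $\D^\ell$, for every $\ell\ge h$.

It is \emph{Bayesian MIC} and \emph{Bayesian SCP} if honest play maximizes the expected joint utility of every coalition, for every $\ell\ge h$. A coalition receives any share $\rho'\in(0,\rho]$ of the miner revenue, and it contains at most $c$ users (none, for MIC).
\end{definition}

For a vector $\zz$ of strategic bids, put
\[
M_\ell(\zz):=\E_{\bb\sim\D^\ell}[\mu(\bb,\zz)].
\]
By Lemma~\ref{lem:flat}, the honest revenue $M_\ell(\emptyset)$ of an incentive compatible mechanism is the same for all $\ell\ge h$. This is the quantity that $\OPT$ maximizes.

Norms are those of $L^2(\D)$ or $L^2(\D^n)$. For $Z\subseteq[0,\infty)$, let $P_Z$ denote conditional expectation given $\one_{v\in Z}$, and let $\Var_Z(a):=\|a-P_Za\|^2$. Thus $\Var_0=\Var_{\{0\}}$. We use two standard results.

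\begin{fact}[\cite{Mye81,BR89}]\label{fact:mye}
The expected allocation and payment $p$ of a truthful, individually rational single-buyer mechanism with nonnegative payments are those of a mixture of take-it-or-leave-it offers. Hence $\E[fp]\le\Rev(f\D)$ for every $f\ge0$. If the buyer is served with probability at most $\kappa$, then $\E[p]\le\Rev_\kappa(\D)$. The function $\kappa\mapsto\Rev_\kappa(\D)$ is concave.
\end{fact}

\begin{fact}[\cite{FGH57}]\label{fact:alt}
Consider finitely many real convex functions on a convex set. If no point makes all of them negative, then some nonnegative combination of them, with coefficients not all zero, is nonnegative everywhere on the set.
\end{fact}

\section{Feasibility for Infinite Block Size}\label{sec:feas}

This section proves the lower bound in Theorem~\ref{thm:main}. We may assume that $r:=r(\gamma,\delta)>0$. Throughout, $0\cdot\infty=0$.

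\subsection{The Random-Price Mechanism}

\begin{definition}
A \emph{certificate} consists of a function $p:[0,\infty)\to[0,\infty)$ with finitely many values, and numbers $\alpha>0$ and $s,g\ge0$ with $g\neq\alpha+s$, such that
\begin{equation}\label{eq:cert}
\E[pa^2]+2s\Var(a)+2g\Var_Z(a)\ \ge\ \alpha\big((\E a)^2-\Var(a)\big)
\end{equation}
for all nonnegative $a\in L^2(\D)$, where $Z:=\{p=0\}$. Its \emph{value} is $\alpha-s\delta-g\gamma$. We call the bids in $Z$ \emph{free}.
\end{definition}

\begin{lemma}\label{lem:cert}
For every $r_0\in(0,r)$ there is a certificate of value at least $r_0$ in which $p$ is the payment function of a finitely supported price lottery.
\end{lemma}

\begin{lemma}\label{lem:rule}
Fix a certificate of value $r_0>0$ and a number $\eta\in(0,1/3)$. For all large $h$ there are a number $R\ge(1-3\eta)r_0h$ and a symmetric function $\mu$ of bid vectors such that:
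\begin{enumerate}
\item[(i)] $0\le\mu(\bb)\le\sum_ip(b_i)$ for all $\bb$;
\item[(ii)] $\mu(\bb)\le R+O(1/h)$, uniformly in $\bb$;
\item[(iii)] $\E_{\bb\sim\D^\ell}[\mu(\bb,\zz)]=R$ whenever $\ell\ge h$, $|\zz|\le d$, and at most $c$ entries of $\zz$ are not free.
\end{enumerate}
\end{lemma}

We first derive the lower bound from these lemmas, and then prove them.

\begin{mdframed}
\begin{center}\textbf{MPC-assisted, random-price mechanism}\end{center}
\textbf{Parameters:} the lottery of Lemma~\ref{lem:cert} and the function $\mu$ of Lemma~\ref{lem:rule}.
\begin{itemize}
\item \emph{Confirmation rule.} Draw one price $T$ from the lottery. Confirm all bids that are at least $T$.
\item \emph{Payment rule.} Each confirmed bid pays $T$.
\item \emph{Miner revenue rule.} The miners receive the fraction $\mu(\bb)/\sum_ip(b_i)$ of the total payment, where $0/0=0$.
\end{itemize}
\end{mdframed}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
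By (i), the mechanism is budget feasible for every draw of $T$, and its expected revenue on $\bb$ is $\mu(\bb)$. The price does not depend on the bids. Hence no deviation improves the utility of any real transaction, and ex post UIC follows.

For MIC and SCP, suppose that a coalition submits $\zz$. If at most $c$ entries of $\zz$ are not free, then by (iii) the expected revenue is $R$, as under honest play. Otherwise one of the non-free bids is fake. Its expected cost is at least the smallest positive value of $p$, which is a constant. By (ii), the revenue rises by at most $O(1/h)$. So for large $h$ no deviation is profitable. Finally, let $r_0\to r$ and $\eta\to0$.
\end{proof}

\subsection{Existence of Certificates}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
Fix $r_1\in(r_0,r)$.

\paragraph{Reduction to finitely many prices.}
Let $\mathcal T_j$ consist of the first $j$ positive rationals in some enumeration, and put $Z_j=[0,\min\mathcal T_j)$. We claim that, for some $j$, no nonnegative $a\in L^2(\D)$ satisfies
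\begin{equation}\label{eq:sys}
\begin{gathered}
(\E a)^2-\Var(a)\ge1,\qquad 2\Var(a)\le\delta+1/j,\qquad 2\Var_{Z_j}(a)\le\gamma+1/j,\\
t\,\E[a^2\one_{v\ge t}]\le r_1\quad\text{for all }t\in\mathcal T_j.
\end{gathered}
\end{equation}
Suppose instead that $a_j$ is a solution for each $j$. For each rational $t>0$, the norms $\|a_j\one_{v\ge t}\|$ are bounded. We show that the norms $\|a_j\|$ are bounded too.

If $\delta<\infty$, take $t$ with $\Pr[v\ge t]>0$ and use
\[
\sqrt{\Pr[v\ge t]}\;\E a_j\le\|a_j\one_{v\ge t}\|+\sqrt{\Var(a_j)}.
\]
If $\delta=\infty$, then $0<r\le r(0,\infty)$. So $q_0<1/2$ by Corollary~\ref{cor:eval}(b), whose proof uses only the definition of $r$. Take $t$ with $\Pr[v<t]<1/2$ and use
\[
\|a_j\|/\sqrt2\le\E a_j\le\sqrt{\Pr[v<t]}\;\|a_j\|+\|a_j\one_{v\ge t}\|.
\]

Thus a subsequence converges weakly to some $a\ge0$, and $\E a_j\to\E a$ along it. The self-adjoint operators $P_{Z_j}$ converge strongly to $P_{\{0\}}$. (When $q_0=0$, this uses $\|\one_{Z_j}P_{Z_j}f\|\le\|\one_{Z_j}f\|\to0$.) Hence $a_j-P_{Z_j}a_j$ converges weakly to $a-P_{\{0\}}a$. By weak lower semicontinuity of the norm, $a\in\A(\gamma,\delta)$ and $t\,\E[a^2\one_{v\ge t}]\le r_1$ for all rational $t>0$. Approximating real $t$ from below gives $\Rev(a^2\D)\le r_1<r$, a contradiction.

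\paragraph{Multipliers.}
Fix $j$ as in the claim. Put $\tau=\min\mathcal T_j$ and $Z=[0,\tau)$, and omit from \eqref{eq:sys} any constraint whose bound is infinite. The remaining constraints are convex in $\nu=a^2$. Indeed, for every set $S$, the quantity
\[
\E[\sqrt\nu\,\one_S]^2=\iint_{S\times S}\sqrt{\nu(v)\nu(v')}\,d\D(v)\,d\D(v')
\]
is concave in $\nu$. Apply Fact~\ref{fact:alt}, and call the multipliers of the first three constraints $\alpha,s,g$ (zero if omitted).

The constant $a=2$ satisfies those three constraints strictly, so the multipliers of the price constraints are not all zero. Normalize them to sum to one. They define a lottery on $\mathcal T_j$, and its payment function $p$ satisfies
\begin{multline*}
\E[pa^2]+2s\Var(a)+2g\Var_Z(a)-\alpha\big((\E a)^2-\Var(a)\big)\\
\ge r_1-\alpha+s(\delta+1/j)+g(\gamma+1/j)
\end{multline*}
for all $a\ge0$. The left side is homogeneous of degree two and bounded below, so it is nonnegative. Taking $a=0$ gives $\alpha-s\delta-g\gamma\ge r_1$.

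Now move a small fraction $\epsilon$ of the lottery's mass to $\tau$, and multiply $\alpha,s,g$ by $1-\epsilon$. This preserves \eqref{eq:cert} and ensures that $\{p=0\}=Z$. If $g=\alpha+s$, then $\gamma<\infty$, and we increase $g$ slightly. The value stays above $r_0$.
\end{proof}

\subsection{Construction of the Revenue Rule}

We now prove Lemma~\ref{lem:rule}. Implied constants may depend on the certificate and on $\eta$, but not on $h$ or the bid vector. Put
\[
q=\Pr[v\in Z],\qquad \bar q=1-q,\qquad \omega=\alpha+s,\qquad \Sigma=\omega+g,\qquad \lambda(v)=p(v)+s+g.
\]
Taking $a=1$ in \eqref{eq:cert} shows that $\bar q>0$. Let $H=\E[1/(\lambda+\Sigma)\mid v\notin Z]$.

\paragraph{Normalization.}
Inequality \eqref{eq:cert} can be rewritten as
\[
\E[(\lambda+\Sigma)a^2]\ge2\omega(\E a)^2+2g\|P_Za\|^2 .
\]
Take $a=x\ge0$ on $Z$ and $a=1/(\lambda+\Sigma)$ off $Z$. This gives
\[
q(\omega+s)x^2+\bar qH\ \ge\ 2\omega(qx+\bar qH)^2+2g\bar qH^2 .
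\]
Letting $x\to\infty$ shows that $\omega+s>2\omega q$, which is trivial if $q=0$. Define
\[
\theta=\frac{\bar q(\omega+s)}{\omega+s-2\omega q}.
\]
Then $\theta\ge1$, because $\omega>s$. The choice $x=2\omega\theta H/(\omega+s)$ has $qx+\bar qH=\theta H$, and it yields $2H(\omega\theta+g)\le1$.

If we multiply $p$ by a factor tending to zero, then $H$ increases continuously to $1/(\omega+s+2g)$, where this inequality fails. Multiplying $p$ by a constant in $(0,1]$ preserves $Z$ and only strengthens conclusion (i). We may therefore assume that $2H(\omega\theta+g)=1$. Put
\begin{equation}\label{eq:xi}
\xi:=1-2\Sigma H=\frac{\omega(\theta-1)}{\omega\theta+g}\ge0 .
\end{equation}

\paragraph{Rational factors.}
For $x\ge0$, let $\beta_x(\zeta)=(1-x\zeta)/(1+x\zeta)$. Define $w_v(\zeta)=N_v(-\zeta)/N_v(\zeta)$, where
\[
N_v(\zeta)=\begin{cases}
(1+s\zeta)(1+g\zeta), & v\in Z,\\
1+\lambda(v)\zeta+g\big(\omega+\xi(\lambda(v)+\Sigma)\big)\zeta^2, & v\notin Z.
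\end{cases}
\]
All roots of $N_v$ have negative real part. So $w_v$ is bounded on the half-plane $\re\zeta\ge0$ and has modulus one on the imaginary axis. For free bids, $w_v=\beta_s\beta_g$.

\begin{claim}\label{clm:zeros}
The rational function $W:=\E[w_v]/(\beta_\omega\beta_g)$ is bounded on $\re\zeta\ge0$.
\end{claim}

\begin{proof}
Since $g\ne\omega$, it suffices to show that $\E[w_v(1/x)]=0$ for each positive $x\in\{\omega,g\}$. For such $x$ we have $x^2+g\omega=x\Sigma$. Hence, for $v\notin Z$,
\[
x^2N_v(1/x)=(x+g\xi)(\lambda+\Sigma),\qquad
1-w_v(1/x)=\frac{x}{x+g\xi}\cdot\frac{2\lambda}{\lambda+\Sigma}.
\]
As $\E[2\lambda/(\lambda+\Sigma)\mid v\notin Z]=1+\xi$, we obtain
\[
\E[w_v(1/x)\mid v\notin Z]=\frac{\xi(g-x)}{x+g\xi}.
\]
For $x=g$ this is zero, and so is $w_v(1/g)$ for $v\in Z$. For $x=\omega$, equation \eqref{eq:xi} and the definition of $\theta$ show that the non-free bids contribute
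\[
\bar q\cdot\frac{\theta-1}{\theta}\cdot\frac{g-\omega}{\Sigma}=q\cdot\frac{\omega-s}{\omega+s}\cdot\frac{g-\omega}{\Sigma}.
\]
The free bids contribute $q\,\beta_s(1/\omega)\beta_g(1/\omega)$, which is the negative of this.
\end{proof}

\paragraph{The rule.}
Let $A=\alpha h-sd-gc=(r_0+o(1))h$ and $B=B(\bb)=\sum_ip(b_i)$. Since $r_0>0$, we have $d=O(h)$ if $s>0$, and $c=O(h)$ if $g>0$. Reading every power of $\beta_0$ as $1$, define
\[
\Psi_\bb=\beta_s^{h+d}\,\beta_g^{c}\,\beta_\omega^{-h}\prod_i\frac{w_{b_i}}{\beta_s\beta_g}.
\]
This function has modulus one on the imaginary axis. Each free bid contributes the factor $1$.

Fix a smooth function $\varphi_0$ on $\mathbb R$ that vanishes outside $[0,2]$, with $0\le\varphi_0'\le1-\eta$ on $[0,1]$ and $\varphi_0'=1-\eta$ on $[\eta,1]$. Put
\[
\varphi(x)=A\varphi_0(x/A),\qquad \Phi(\zeta)=\int_0^\infty\varphi(x)e^{-2x\zeta}\,dx .
\]
The function $\Phi$ is entire. Integration by parts and Fourier inversion give
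\begin{equation}\label{eq:Phi}
|\Phi(\zeta)|=O\big(A^2(1+A|\zeta|)^{-6}\big)\quad(\re\zeta\ge0),\qquad
\varphi(x)=\frac1\pi\int_{\mathbb R}\Phi(iy)e^{2ixy}\,dy .
\end{equation}
We define
\[
\Delta(\bb)=\frac1\pi\int_{\mathbb R}\Phi(iy)\Psi_\bb(iy)\,dy,\qquad R=\Delta(\emptyset),\qquad \mu(\bb)=R-\Delta(\bb).
\]
These numbers are real, by conjugate symmetry. There is one exception to this definition. If $s>0$ and $|\bb|>h+d$, we let $\mu(\bb)$ be the average of $\mu$ over the subvectors of length $h+d$.

It suffices to verify (i)--(iii) outside the exception. Averaging preserves (i) and (ii). It also preserves (iii), because when $|\zz|\le d$, every subvector of $(\bb,\zz)$ of length $h+d$ contains at least $h$ honest bids.

\paragraph{Exact resilience.}
Let $\zz$ have $j\le c$ non-free entries. By independence,
\[
\E_{\bb\sim\D^\ell}[\Psi_{(\bb,\zz)}]=\beta_s^{h+d-\ell-j}\,\beta_g^{c-j}\,\beta_\omega^{\ell-h}\,W^\ell\prod_{z_i\notin Z}w_{z_i}.
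\]
Either $s=0$ or $\ell+j\le h+d$, so no nontrivial factor has a negative exponent. By Claim~\ref{clm:zeros}, this function is bounded and holomorphic on $\re\zeta\ge0$. Using \eqref{eq:Phi}, we close the contour on the right and obtain $\E[\Delta(\bb,\zz)]=0$. This proves (iii).

\begin{claim}\label{clm:approx}
Uniformly in $\bb$, we have $\Delta(\bb)=\varphi(A-B)+O(1/h)$.
\end{claim}

\begin{proof}
Near zero, $\log\beta_x$ and $\log(w_v/(\beta_s\beta_g))$ are odd power series with real coefficients. Their leading terms are $-2x\zeta$ and $-2p(v)\zeta$. Only finitely many such series occur, and $\bb$ has $O(B)$ non-free entries. So on a fixed disc around zero,
\[
\log\Psi_\bb(\zeta)=2(A-B)\zeta+\mathcal E(\zeta),
\]
where
\[
|\mathcal E(\zeta)|=O\big((h+B)|\zeta|^3\big),\qquad |\re\mathcal E(\zeta)|=O\big((h+B)|\zeta|^2|\re\zeta|\big).
\]
The second bound uses $|\re(\zeta^m)|\le m|\zeta|^{m-1}|\re\zeta|$ for odd $m$.

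\emph{Case $B\le2A$.} For all real $y$ we have
\[
|\Psi_\bb(iy)-e^{2i(A-B)y}|=O(h|y|^3).
\]
Inside the disc this holds because $\mathcal E(iy)$ is purely imaginary. Outside it holds because both terms have modulus one. By \eqref{eq:Phi}, $\int|\Phi(iy)||y|^3dy=O(h^{-2})$, and the claim follows.

\emph{Case $B>2A$.} Here $\varphi(A-B)=0$, $2(A-B)<-B$ and $h=O(B)$. Hence there is a constant $\epsilon>0$ such that $\Psi_\bb$ is holomorphic with $|\Psi_\bb|\le1$ on the half-disc $|\zeta|\le\epsilon$, $\re\zeta\ge0$. Replace the segment $[-i\epsilon,i\epsilon]$ of the contour by the right semicircle. On the new contour, $|\Psi_\bb|\le1$ and $|\zeta|\ge\epsilon$. So \eqref{eq:Phi} gives $\Delta(\bb)=O(h^{-4})$.
\end{proof}

\paragraph{Budget feasibility.}
By Claim~\ref{clm:approx}, $R=\varphi(A)+O(1/h)$. Since $\varphi(A)\ge(1-\eta)^2A$, we get $R\ge(1-3\eta)r_0h$ for large $h$. Property (ii) holds because $\varphi\ge0$ on $(-\infty,A]$.

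If $B=0$, then $\Psi_\bb=\Psi_\emptyset$, so $\mu(\bb)=0$ exactly. Otherwise $B\ge p_{\min}$, the smallest positive value of $p$. For large $h$ we then have
\[
(1-\eta)p_{\min}\le\varphi(A)-\varphi(A-B)\le(1-\eta)B .
\]
The middle term differs from $\mu(\bb)$ by $O(1/h)$, so $0\le\mu(\bb)\le B$. This proves (i), and with it Lemma~\ref{lem:rule}.\qed

\section{Feasibility for One Colluder and Finite Block Size}\label{sec:one}

We prove the lower bound in Theorem~\ref{thm:one}. A lone colluder has no partner who could drop out. The mechanism can therefore let additional bids dilute every user's chance of confirmation, and this deters fake bids.

Fix a small $\eta>0$ and a finitely supported lottery with $\Pr[T\le v]\le\kappa$ and positive revenue. Let $t_1,\dots,t_m$ be its prices with $\pi_j:=\Pr[v\ge t_j]>0$, let $x_j>0$ be their probabilities, and let $\tau=\min_jt_j$. For $j\ge1$, put
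\[
h_j=\lfloor(1-\eta)x_jh\rfloor,\qquad k_j=\lfloor(1-\eta)\pi_jh_j\rfloor,\qquad \epsilon_j=\Pr[\mathrm{Bin}(h_j-1,\pi_j)<k_j].
\]
The Chernoff bound gives $\epsilon_j=e^{-\Omega(h)}$. Also put $h_0=k_0=1$ and $t_0=\tau/2$. For large $h$ we have $\sum_jh_j\le h$ and $\sum_jk_j\le k$.

\begin{mdframed}
\begin{center}\textbf{MPC-assisted, sampled posted-price mechanism}\end{center}
\begin{itemize}
\item \emph{Confirmation rule.} If there are fewer than $h$ bids, confirm nothing. Otherwise draw disjoint, uniformly random groups of $h_0,\dots,h_m$ bids. The \emph{candidates} of group $j$ are its bids that are at least $t_j$; let $N_j$ be their number. Confirm $\min(N_j,k_j)$ of them, chosen uniformly.
\item \emph{Payment rule.} A bid confirmed in group $j$ pays $t_j$.
\item \emph{Miner revenue rule.} Each group $j\ge1$ contributes $t_j\big(\min(N_j,k_j)-\epsilon_jN_j\big)$.
\end{itemize}
\end{mdframed}

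The mechanism is budget feasible, since $0\le\epsilon_j\le k_j/h_j$ for large $h$.

\paragraph{UIC.}
All bids that are at least $t_j$ have the same chance of confirmation in group $j$. Adding a bid below $t_j$ makes $N_j$ stochastically smaller, and so cannot raise this chance. Adding a bid of at least $t_j$ makes a given bid less likely to enter the group, and gives it stochastically more rivals there. Thus no deviation increases the expected utility that the real transaction obtains from any one group. This proves ex post UIC.

\paragraph{Revenue.}
For $N\sim\mathrm{Bin}(i,\pi_j)$, let $G_j(i)=t_j\E[\min(N,k_j)-\epsilon_jN]$, and put $R_j=G_j(h_j)$. The increment
\[
G_j(i+1)-G_j(i)=t_j\pi_j\big(\Pr[N<k_j]-\epsilon_j\big)
\]
is nonnegative for $i\le h_j-1$ and zero for $i=h_j-1$. Moreover, adding one candidate to $h_j-1$ honest bids changes the expected contribution by $t_j(\epsilon_j-\epsilon_j)=0$. Conditional on the grouping, the expected contribution of group $j\ge1$ is therefore:
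\begin{itemize}
\item exactly $R_j$, if the group has at most one coalition bid;
\item at most $R_j$, if the group has no coalition candidate;
\item at most $t_jk_j\le R_j+\epsilon$ in every case, where $\epsilon:=\max_j2t_jh_j\epsilon_j=e^{-\Omega(h)}$.
\end{itemize}
Honest play thus earns $\sum_jR_j=((1-\eta)^2+o(1))\,h\sum_jx_j\pi_jt_j$.

\paragraph{MIC and SCP.}
Suppose that the coalition injects $f$ fake bids, that there are $n$ bids in total, and that the colluding user, if any, has value $v$. A group $j$ can bring a revenue gain, of at most $\epsilon$, only if it has two or more coalition bids and one of them is a candidate. Every candidate is confirmed with probability at least $k_j/h_j=\Omega(1)$. There are three cases.
\begin{enumerate}
\item Some candidate in the group is fake. Its expected cost is at least $t_jk_j/h_j>\epsilon$.
\item The real bid is the only coalition candidate, and $v<3\tau/4$. The user then loses at least $(\tau/4)k_j/h_j>\epsilon$ in this group, where honest play gives zero.
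\item The real bid is the only coalition candidate, and $v\ge3\tau/4$. The real bid shares a group with a fake bid with probability at most $fh^2/(n(n-1))$. So the total expected gain from this case is at most $\epsilon fh^2/(n(n-1))$. In group $0$, however, the user loses at least
\[
\frac\tau4\Big(\frac1{n-f}-\frac1n\Big)\ge\frac{\tau f}{4n(n-1)},
\]
which is larger for large $h$.
\end{enumerate}
Hence no deviation is profitable. Letting $\eta\to0$ and optimizing the lottery gives $\liminf\OPT/h\ge\Rev_\kappa(\D)$.\qed

\section{Bounds on Miner Revenue}

\subsection{Invariance of the Revenue}

\begin{lemma}\label{lem:flat}
Let $1\le c\le d$, and let the mechanism be Bayesian MIC and Bayesian SCP. There is a number $R$ such that $M_\ell(\zz)=R$ for all $\ell\ge h$ and all $\zz$ with $0\le|\zz|\le c$.
\end{lemma}

\begin{proof}
All expectations are finite because $\D$ has finite mean. Fix $\ell\ge h$ and a coalition with $j\le c$ users. When they truthfully bid $\zz$, let $X(\zz)\in[0,1]^j$ be their confirmation probabilities and $U(\zz)$ their total expected utility. For any share $\rho'\le\rho$, SCP implies that $V=U+\rho'M_\ell$ satisfies
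\[
\langle X(\zz'),\zz-\zz'\rangle\le V(\zz)-V(\zz')\le\langle X(\zz),\zz-\zz'\rangle .
\]
Cut the segment from $\zz'$ to $\zz$ into $N$ equal pieces, and sum these inequalities for each of the shares $\rho$ and $\rho/2$. The upper and lower sums differ by a telescoping sum, so
\[
\frac\rho2\,|M_\ell(\zz)-M_\ell(\zz')|\le\frac1N\langle X(\zz)-X(\zz'),\zz-\zz'\rangle .
\]
Letting $N\to\infty$ shows that $M_\ell$ is constant on vectors of length $j$. By averaging over $\zz\sim\D^j$, this constant is $M_{\ell+j}(\emptyset)$.

A zero bid pays nothing, so MIC gives $M_\ell(0)\le M_\ell(\emptyset)$. A colluder of value zero may drop out, so SCP gives the reverse inequality. Hence $M_{\ell+1}(\emptyset)=M_\ell(0)=M_\ell(\emptyset)$ for all $\ell\ge h$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:one}]
Consider $h+1$ honest users. Bayesian UIC applies to each of them, and their confirmation probabilities sum to at most $k$. By Lemma~\ref{lem:flat} and Fact~\ref{fact:mye},
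\begin{equation}\label{eq:myebound}
R=M_{h+1}(\emptyset)\le(h+1)\Rev_{k/(h+1)}(\D).
\end{equation}
The function $\Rev_\kappa$ is continuous for $\kappa>0$, since it is concave.
\end{proof}

With two colluders, the invariance extends to fake bids of zero. Write $0^i$ for a vector of $i$ zeros.

\begin{lemma}\label{lem:zeros}
Suppose also that the mechanism is ex post UIC, that $c\ge2$, and that $q_0>0$. If $\ell\ge h$, $j\le c$ and $i+j\le d$, then $M_\ell(\zz,0^i)=R$ for $\D^j$-almost every $\zz$.
\end{lemma}

\begin{proof}
Let $u(v;\bb)$ be the expected utility of a truthful user of value $v$ when the other bids are $\bb$. The user can inject a zero bid, so ex post UIC gives $u(v;\bb,0)\le u(v;\bb)$ whenever $|\bb|\ge h$. Now consider colluders with values $v$ and $0$, the second of whom drops out. SCP and Lemma~\ref{lem:flat} give
\[
\E_{\bb\sim\D^\ell}[u(v;\bb)]\le\E_{\bb\sim\D^\ell}[u(v;\bb,0)].
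\]
So $u(v;\bb,0)=u(v;\bb)$ for $\D^\ell$-almost every $\bb$, for every $\ell\ge h$. Since zero is an atom of $\D$, we may iterate this and get $u(v;\bb,0^i)=u(v;\bb)$ almost everywhere.

It follows that, for almost every $\zz$, colluders with values $\zz$ keep their expected utilities when they inject $i$ zeros. SCP therefore gives $M_\ell(\zz,0^i)\le R$ almost everywhere.

We prove equality by induction on $i$. The case $i=0$ is Lemma~\ref{lem:flat}. For $i\ge1$, apply the statement for $i-1$ with $j=1$, at the atom $\zz=0$. It gives $M_\ell(0^i)=R$ for all $\ell\ge h$. Hence
\[
\E_{\zz\sim\D^j}[M_\ell(\zz,0^i)]=M_{\ell+j}(0^i)=R,
\]
which forces equality almost everywhere.
\end{proof}

\subsection{The Matching Upper Bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix $a\in\A(\gamma,\delta)$ with $\Rev(a^2\D)<\infty$. We show that every incentive compatible mechanism has $R\le h\Rev(a^2\D)+o(h)$, where the error does not depend on the mechanism.

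Replace $a$ by $(1-\eta)a+2\eta$ for a small $\eta>0$. By convexity, this increases $\Rev(a^2\D)$ by at most $4\eta\Rev(\D)$. So we may assume that
\begin{equation}\label{eq:strict}
(\E a)^2-\Var(a)>1,
\end{equation}
that $\Var(a)$ is zero or less than $\delta/2$, and that $\Var_0(a)$ is zero or less than $\gamma/2$.

\paragraph{A low-degree test function.}
Let $N=\E[a^2]>1$, $n=\lceil Nh\rceil$ and $\bar a=a/\sqrt N$. Decompose $\bar a$ orthogonally as $f_0+f_1+f_2$, where
\[
f_0=\E\bar a,\qquad f_1=P_{\{0\}}\bar a-\E\bar a,\qquad f_2=\bar a-P_{\{0\}}\bar a .
\]
Then
\[
G(\bb):=\prod_{i=1}^n\bar a(b_i)=\sum_{\sigma\in\{0,1,2\}^n}\ \prod_{i=1}^nf_{\sigma_i}(b_i).
\]
Let $F$ be the sum of those terms in which $\sigma$ has at most $\frac12\min(d,n-h)$ nonzero entries and at most $c/2$ entries equal to $2$.

The terms are orthogonal. Their squared norms are the probabilities of a random $\sigma$ with independent entries and $\Pr[\sigma_i=j]=\|f_j\|^2$. This $\sigma$ has on average $h\Var(a)+O(1)$ nonzero entries and $h\Var_0(a)+O(1)$ entries equal to $2$. If one of these variances is zero, the corresponding count is identically zero. Condition \eqref{eq:strict} says that $\Var(a)<(N-1)/2$. The law of large numbers therefore gives $\|G-F\|\to0$, and hence $\|F\|\to1$.

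\paragraph{The test does not change the revenue.}
Any product of two of $f_0,f_1$ is an affine function of $\one_{v=0}$. So $F^2$ is a finite linear combination of functions
\[
\prod_{i\in I}g_i(b_i)\prod_{i\in J}\one_{b_i=0},
\]
where the $g_i$ are integrable, $I$ and $J$ are disjoint, $|I|\le c$, and $|I|+|J|\le\min(d,n-h)$. Multiply such a function by $\mu(\bb)$ and integrate first over the coordinates outside $I\cup J$, of which there are at least $h$. Lemmas~\ref{lem:flat} and~\ref{lem:zeros} allow us to replace $\mu$ by $R$. (If $q_0=0$, the terms with $J\ne\emptyset$ vanish almost everywhere.) Thus
\begin{equation}\label{eq:test}
\E_{\bb\sim\D^n}[F^2\mu]=R\,\|F\|^2 .
\end{equation}

\paragraph{The payments under the test.}
Let $p_i(\bb)$ be the expected payment of bid $i$, and define the seminorm $\|Q\|_*=\E[Q^2\sum_ip_i]^{1/2}$. Since $n-1\ge h$, ex post UIC lets us apply Fact~\ref{fact:mye} to bid $i$ with all other bids fixed. This gives
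\[
\|G\|_*^2\le n\Rev(\bar a^2\D)=h\Rev(a^2\D)+O(1).
\]
The map $f\mapsto\Rev(f^2\D)^{1/2}$ is a finite seminorm on the span of $1$, $\one_{v=0}$ and $a$. This span is finite-dimensional, so $\Rev(f^2\D)\le C\|f\|^2$ on it for some constant $C$. As a function of any one bid, $G-F$ lies in this span. Applying Fact~\ref{fact:mye} again gives
\[
\|G-F\|_*^2\le Cn\|G-F\|^2=o(h).
\]
Budget feasibility and \eqref{eq:test} now yield
\[
R\,\|F\|^2\le\|F\|_*^2\le\big(\|G\|_*+\|G-F\|_*\big)^2\le h\Rev(a^2\D)+o(h).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:bayes}
If $c=d$, then \eqref{eq:test} needs only Lemma~\ref{lem:flat}. We can then use $p_i\le b_i$ in place of Fact~\ref{fact:mye}. So, with no form of UIC at all, the revenue is at most $h\inf_{a\in\A(\delta,\delta)}\E[va^2]+o(h)$. For $\delta=\infty$ and $q_0\ge1/2$, the functions used for part (b) below show that this infimum is zero. The condition $q_0<1/2$ for linear revenue against unlimited coalitions therefore remains necessary under Bayesian UIC.
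\end{remark}

\subsection{Evaluating the Optimum}

\begin{proof}[Proof of Corollary~\ref{cor:eval}]
(a) If $\E[\alpha/(\alpha+p)]\le1/2$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
2\alpha(\E a)^2\le\E[(\alpha+p)a^2]\qquad\text{for all }a\ge0 .
\end{equation}
This is \eqref{eq:cert} with $s=g=0$. Hence $\Rev(a^2\D)\ge\E[pa^2]\ge\alpha$ on $\A(\infty,\infty)$. Conversely, the certificates of Lemma~\ref{lem:cert} have $s=g=0$ here. Putting $a=1/(\alpha+p)$ in \eqref{eq:cs} gives $\E[\alpha/(\alpha+p)]\le1/2$. For a single price $t$, the condition reads $\alpha\le t(2\Pr[v\ge t]-1)$.

(b) For $\delta=0$, the function $a$ is a constant that is at least $1$. For $\gamma=0$ and $\delta=\infty$, it takes a value $x$ at zero and a value $y$ elsewhere. Then $\Rev(a^2\D)=y^2\Rev(\D)$, and the constraint is
\[
2\big(q_0x+(1-q_0)y\big)^2-q_0x^2-(1-q_0)y^2\ge1 .
\]
If $q_0<1/2$, the maximum of the left side over $x$ is $(1-q_0)y^2/(1-2q_0)$. If $q_0\ge1/2$, the left side is unbounded in $x$ for every $y>0$.

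(c) If $q_0=0$, then $\Var_0=\Var$.

(d) Here $\Var_0=0$. If $\Var(a)=y$, then $a(t)\ge\sqrt{1+y}-\sqrt{q_0y/(1-q_0)}$. Equality is attainable whenever the right side is nonnegative. Finally, $\Rev(a^2\D)=t(1-q_0)a(t)^2$.
\end{proof}

\paragraph{The uniform distribution.}
To verify \eqref{eq:unif}, put $t_*=e^{-L}/2$, $\alpha=t_*/L$ and $m(v)=\max(t_*,\min(v,1/2))$. Direct integration gives $\E[1/m]=L+2=1/(2t_*)$ and $\E[1/m^2]=2/t_*$.

The lottery with density $1/(Lt)$ on $[t_*,1/2]$ has $\alpha+p=m/L$, so $\E[\alpha/(\alpha+p)]=1/2$. Thus $r(\infty,\infty)\ge\alpha$. In the other direction, $a=\sqrt\alpha/m$ has $(\E a)^2-\Var(a)=(L+2)/L-2/L=1$. The revenue $t\,\E[a^2\one_{v\ge t}]$ equals $\alpha(t/t_*)(2-t/t_*)$ for $t\le t_*$, equals $\alpha$ on $[t_*,1/2]$, and equals $4\alpha t(1-t)$ on $[1/2,1]$. Hence $r(\infty,\infty)=\alpha=1/(2L(L+2))$.

\subsection{Necessity of Ex Post UIC}

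\begin{proof}[Proof of Theorem~\ref{thm:bayes}]
For this $\D$, the condition in Corollary~\ref{cor:eval}(a) reads $\alpha^2\le p(1)p(3)$. If $x=\Pr[T\le1]$, then $p(1)p(3)\le x(3-2x)$, with equality for lotteries on $\{1,3\}$. The maximum over $x$ is $9/8$, so $r(\infty,\infty)=\sqrt{9/8}$. Under Bayesian UIC, \eqref{eq:myebound} bounds the revenue by $\frac32(h+1)$. It remains to approach this bound.

Fix a small $\eta>0$. Say that there is a \emph{shortage} if fewer than $(\frac12-\eta)h$ bids are at least $3$. Reject all bids below $1$. Offer the bids above $1$ a random price, equal to $1$ with probability $\eta$ and to $3$ otherwise. Confirm the bids equal to $1$, at price $1$, exactly when there is a shortage.

Whatever a coalition does, a shortage has probability at most $e^{-\Omega(h)}<\eta$. A truthful user's expected utility does not depend on the other bids, and it is at least $\eta(v-1)_+$. Bidding $1$ yields no more than that, and no other bid improves on truthfulness. So users cannot raise their expected utilities, either alone or together.

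Let $p$ equal $1$ at the point $1$, equal $3-2\eta$ on $[3,\infty)$, and vanish elsewhere. By \eqref{eq:cs}, this $p$ forms a certificate with $s=g=0$ and $\alpha=\sqrt{3-2\eta}$. For small $\eta$ we have $(1-3\eta)\alpha>3/2$. So we can scale down the rule of Lemma~\ref{lem:rule} until
\[
R=(\tfrac12-\eta)(3-2\eta)h-1 .
\]
In a shortage, the expected total payment is at least $\sum_ip(b_i)\ge\mu(\bb)$. Otherwise it is at least $R+1\ge\mu(\bb)$. In both cases we can give the miners the fraction of the payments whose expectation is $\mu(\bb)$. By Lemma~\ref{lem:rule}(iii), the expected revenue is $R$ under every deviation. The mechanism is therefore Bayesian UIC, MIC and SCP. Letting $\eta\to0$ completes the proof.
\end{proof}

\end{document}
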